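\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\define}[1]{\textbf{\boldmath #1}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\VR}{\mathsf{VR}}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{The Degree-Rips Complexes of Rotationally Invariant\\ Measures and of Their Samples}
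\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rolle computed the degree-Rips complexes of a measure with one constant density on an
annulus and a smaller one on the disc inside it. We compute the degree-Rips complexes of
every rotationally invariant probability measure on the plane, at every parameter, up to
homotopy type. We then show that large samples have exactly these homotopy types: on any
compact set of parameters avoiding a closed null set, the bifiltration of a sample is
equivalent to that of the measure, except with exponentially small probability. For the
annulus with outliers this covers all of Rolle's regions, including those of the
higher-dimensional spheres. The main tool is a version of Latschev's theorem for
rotationally invariant planar sets, in which we determine precisely the scales where the
conclusion holds. We also answer a question from Rolle's paper: for a radially monotone
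density on a disc, the vertex set of degree-Rips need not be an annulus. Rolle's formula for
the homotopy type nevertheless holds for all such densities.
\end{abstract}

\section{Introduction}

\subsection{Background}

The degree-Rips bifiltration of Lesnick--Wright \cite{lesnick-wright} discards the points of
a data set that have few neighbours, and builds a Vietoris--Rips complex on the rest. For a
probability measure $\mu$ on Euclidean space with support $X$, it is given by
\[
 \DR(\mu)(s,k)=\VR(X_{(s,k)})(s),\qquad X_{(s,k)}=\{x\in X:\mu(B(x,s))\ge k\},
\]
where $B(x,s)$ is the open ball \cite{rolle-scoccola,scoccola-thesis}. The usual
construction for a sample of size $N$ is, up to normalization, $\DR(\mu_N)$, where $\mu_N$
is the empirical measure.

Blumberg--Lesnick \cite{blumberg-lesnick} sampled an annulus, added outliers in its hole,
and found that degree-Rips tolerates the outliers better than their stability theorem
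guarantees. To explain this, Rolle \cite{rolle} computed $\DR(\mu)$ for the underlying
measure. This is the \define{weighted annulus}, which has a constant density $f_1$ on
$\{R\le\norm{p}\le Q\}\subset\bbR^2$ and a constant density $f_0<f_1$ on $\{\norm{p}<R\}$.

We state the result in a form that makes sense for any rotationally invariant $\mu$ on the
plane. Put
\[
 \rho_0(s)=\infty,\qquad
 \rho_\ell(s)=\frac{s}{2\sin\frac{\pi\ell}{2\ell+1}}\quad(0<\ell<\infty),\qquad
 \rho_\infty(s)=\frac s2 .
\]
Let $\nu_s(c)=\mu(B((c,0),s))$, and let $\varphi_\ell(s)$ be the supremum of
$\nu_s(\norm{x})$ over the points $x\in X$ with $\norm{x}<\rho_\ell(s)$, or $0$ if there
are none. Rolle's theorem says that, for a weighted annulus,
\begin{equation}\label{eq:rolle}
 \DR(\mu)(s,k)\simeq
 \begin{cases}
 \emptyset&\text{if } k>\varphi_0(s),\\
 S^{2\ell+1}&\text{if } \varphi_\ell(s)>k>\varphi_{\ell+1}(s),\quad 0\le\ell<\infty,\\
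 *&\text{if } \varphi_\infty(s)>k,
 \end{cases}
\end{equation}
and that the inclusions within the $S^{2\ell+1}$ region are homotopy equivalences for
$\ell>0$.

Two problems remain. First, the proof depends on showing that $X_{(s,k)}$ is an annulus, by
a calculation specific to this density. The paper ends with a question, due to one of its
reviewers, of whether this can fail for a density on the disc that is monotone in the radius.
Second, the theorem is about $\mu$, while the experiment is about $\mu_N$. Stability
\cite[Theorem 6.5.1]{scoccola-thesis} gives an interleaving between the two bifiltrations.
An interleaving allows short-lived homology classes everywhere, so it does not determine the
homotopy type of the sample, or its Hilbert function, at a given parameter in these regions.

\subsection{Homotopy inference for degree-Rips}

Our first result needs no hypothesis besides rotational invariance. For a rotationally
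invariant set $A\subseteq\bbR^n$, $n\ge2$, let $\rad(A)$ be the closure of
$\{\norm{p}:p\in A\}$. The \define{inner radius} of $A$ is $\min\rad(A)$. A \define{gap} of
$A$ is a non-empty interval $(a,b)$ disjoint from $\rad(A)$ with $a,b\in\rad(A)$. The gaps
of length at least $s$ cut $A$ into pieces, which we call its \define{$s$-bands}. We write
$S_P$ for the sphere of radius $P$ about the origin, with the Euclidean metric; $S_0$ is a
point.

\begin{theorem}\label{thm:main}
Let $\mu$ be a rotationally invariant Borel probability measure on $\bbR^n$, $n\ge2$. Let
$s>0$ and $k\in[0,1]$, and let $P_0<P_1<\cdots$ be the inner radii of the $s$-bands of
$X_{(s,k)}$. Then
\[
 \DR(\mu)(s,k)\simeq\coprod_i\VR(S_{P_i})(s),
\]
and each term with $i\ge1$ is homotopy equivalent to $S^{n-1}$. If $n=2$, then
\[
 \VR(S_{P_0})(s)\simeq
 \begin{cases}
 S^{2\ell+1}&\text{if } \rho_{\ell+1}(s)\le P_0<\rho_\ell(s),\quad 0\le\ell<\infty,\\
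 *&\text{if } P_0\le s/2.
 \end{cases}
\]
Moreover, let $n=2$, $s\le s'$ and $k\ge k'$. The inclusion of a component of
$\DR(\mu)(s,k)$ into the component of $\DR(\mu)(s',k')$ containing it is a homotopy
equivalence if the two have the same homotopy type, and is null-homotopic otherwise.
\end{theorem}

So gaps shorter than $s$ have no effect, however many there are. This is what happens for
monotone densities. In the next statement, discs and circles count as annuli.

\begin{theorem}\label{thm:monotone}
Consider probability measures with density $f(\norm{p})$ on the disc of radius $Q$ in
$\bbR^2$, where $f$ is monotone.
\begin{enumerate}
\item If $s\le Q/2$ or $s\ge Q$, then $X_{(s,k)}$ is empty or an annulus, for all $f$ and $k$.
\item For every $s\in(Q/2,Q)$ there are a positive non-decreasing $f$ with three values and a
$k$ such that $X_{(s,k)}$ is disconnected.
\item Formula \eqref{eq:rolle} holds for all $f$, $s$ and $k$, and the inclusions within each
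of its regions are homotopy equivalences.
\end{enumerate}
\end{theorem}

Next we turn to samples. Let $\mu_N$ be the empirical measure of $N$ independent points
drawn from $\mu$, let $Y$ be its support, and let $Y_{(s,k)}$ be the vertex set of
$\DR(\mu_N)(s,k)$.

\begin{theorem}\label{thm:samples}
Let $\mu$ be a rotationally invariant Borel probability measure on $\bbR^2$. There is an
open set $\Omega\subseteq(0,\infty)\times(0,1)$, whose complement in this strip has Lebesgue
measure zero, with the following property. For every compact $K\subset\Omega$ there is $C>0$
such that, with probability at least $1-Ce^{-N/C}$, the inclusions
\begin{equation}\label{eq:zigzag}
 \DR(\mu_N)(s,k)\into\VR\bigl(Y_{(s,k)}\cup X_{(s,k)}\bigr)(s)\hookleftarrow\DR(\mu)(s,k)
\end{equation}
are homotopy equivalences for all $(s,k)\in K$. For a weighted annulus with $f_0>0$, the set
$\Omega$ contains every point of the strip that lies in one of the regions of
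\eqref{eq:rolle}.
\end{theorem}

The maps \eqref{eq:zigzag} are natural in $(s,k)$. So the persistence modules of the sample
and of the measure are isomorphic on $K$, with no shift of parameters. By the
Borel--Cantelli lemma, almost surely this holds for all large $N$. In particular, a large
sample from the annulus with outliers has the homotopy types $S^1,S^3,S^5,\dots$ where
\eqref{eq:rolle} predicts them.

Behind Theorem~\ref{thm:samples} is a deterministic result. Latschev \cite{latschev} showed
that a metric space close enough to a closed Riemannian manifold has the same Vietoris--Rips
complex up to homotopy, at small scales. For our sets we can say exactly at which scales this
is true.

\begin{theorem}\label{thm:latschev}
Let $A\subset\bbR^2$ be non-empty, compact and rotationally invariant, with inner radius $P$,
and let $s>0$. The following are equivalent.
\begin{enumerate}
\item Every metric space $Y$ sufficiently close to $A$ in the Gromov--Hausdorff distance
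satisfies $\VR(Y)(s)\simeq\VR(A)(s)$.
\item No gap of $A$ has length $s$, and $P\ne\rho_\ell(s)$ for $\ell=1,2,\dots,\infty$.
\end{enumerate}
\end{theorem}

In dimension $n\ge3$ our results are partial. Theorem~\ref{thm:main} reduces the problem to
the Vietoris--Rips complexes of spheres, which are not known at all scales, and we prove
Theorem~\ref{thm:samples} only outside an interval of inner radii
(Remark~\ref{rem:higher}).

\subsection{Related work}

We follow Rolle \cite{rolle} in reducing to the inner circle and then applying the theorem of
Adamaszek--Adams \cite{adamaszek-adams}. For an annulus, the reduction comes from Hausmann's
crushing theorem \cite[Prop.~2.2]{hausmann}; see \cite[Prop.~10.1]{adamaszek-adams} and
\cite{rolle}. It needs a deformation retraction, which does not exist when there are gaps.

The closest inference result is by Kerber--Razanaparany \cite{kerber-razanaparany}. They show
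that the degree-\v{C}ech complex of a sample from a manifold with uniform outliers has the
homotopy type of the manifold with high probability, for radii between $1/150$ and $1/60$ of
the reach and degrees in a specified interval. They allow general manifolds and give explicit
sample sizes. We assume symmetry, and treat degree-Rips at almost all parameters.

Quantitative and persistent versions of Latschev's theorem at small scales are due to Majhi
\cite{majhi} and Oudot--Waas \cite{oudot-waas}. At large scales, subsets lying exactly on the
circle are understood through cyclic graphs \cite{adamaszek-adams,park}; the Rips graphs of
noisy samples need not be cyclic. For ellipses of small eccentricity, the conclusion of
Latschev's theorem fails on a whole interval of scales \cite{ellipses}. M\'emoli--Wang
\cite{memoli-wang} give a criterion for the Vietoris--Rips complexes of one fixed space to be
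unchanged between two scales.

Our basic moves, deleting dominated vertices and deleting edges with contractible links, are
standard \cite{barmak-minian,boissonnat-pritam}; for related arguments about Rips complexes
see \cite{virk,zaremsky}. The barycentre map in Lemma~\ref{lem:sphere} is the one used for
metric thickenings of spheres by Adamaszek--Adams--Frick \cite{aaf}.

\section{Preliminaries}\label{sec:prelim}

The simplices of $\VR(A)(s)$ are the non-empty finite subsets of $A$ of diameter strictly
less than $s$. Rotational invariance means invariance under $SO(n)$. We write $\pr_P$ for
the radial projection to $S_P$, which is $1$-Lipschitz on $\{\norm{p}\ge P\}$.

Let $\bbT=\bbR/\mathbb{Z}$, with the geodesic metric. Adamaszek--Adams
\cite[Theorem 7.4]{adamaszek-adams} prove that
\begin{equation}\label{eq:AA}
 \VR(\bbT)(r)\simeq S^{2\ell+1}\quad\text{for}\quad
 \tfrac{\ell}{2\ell+1}<r\le\tfrac{\ell+1}{2\ell+3},\quad \ell=0,1,\dots,
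\end{equation}
and that the inclusion between two scales in one such interval is a homotopy equivalence.
For $n=2$ and $s<2P$, rescaling identifies $\VR(S_P)(s)$ with $\VR(\bbT)(r)$, where
$r=\frac1\pi\arcsin\frac{s}{2P}$. The condition in \eqref{eq:AA} then reads
$\rho_{\ell+1}(s)\le P<\rho_\ell(s)$. In any dimension, Lim--M\'emoli--Okutan
\cite[Theorem 7.1]{lmo} prove a result which, in the Euclidean metric, says that
\begin{equation}\label{eq:LMO}
 \VR(S_P)(s)\simeq S^{n-1}\quad\text{for}\quad P\ge s\sqrt{n/(2n+2)}.
\end{equation}

For a graph $G$, let $\Cl(G)$ be its clique complex. We write $u\sim v$ if the vertices
$u,v$ are equal or adjacent. A vertex $w\ne v$ \define{dominates} $v$ if $u\sim v$ implies
$u\sim w$. The \define{link} of an edge $xy$ is the subgraph induced on the common
neighbours of $x$ and $y$, not including $x$ and $y$.

\begin{lemma}\label{lem:moves}
Let $G'$ be obtained from $G$ by deleting a dominated vertex, or an edge whose link has
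contractible clique complex. Then $\Cl(G')\into\Cl(G)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $\sigma$ be the vertex or edge and $L$ its link in $\Cl(G)$. For a dominated vertex $L$
is a cone, so $L$ is contractible in both cases. Now $\Cl(G)$ is obtained from $\Cl(G')$ by
attaching $\sigma*L$ along $\partial\sigma*L$, and both are contractible.
\end{proof}

To pass from finite to infinite complexes, we use that a map from a disc to a simplicial
complex has image in a finite subcomplex. By Whitehead's theorem, this gives the following
\define{finiteness principle}: an inclusion $L'\into L$ is a homotopy equivalence if every
finite subcomplex of $L$ lies in a subcomplex $M$ for which $M\cap L'\into M$ is one.

We will handle samples by allowing the edges of length close to $s$ to be chosen arbitrarily.

\begin{definition}
Let $A$ be a metric space and $s,\eps>0$. An \define{$\eps$-model} of $(A,s)$ is a graph $G$
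in which each vertex $v$ has a position $\bar v\in A$, such that every point of $A$ is at
distance less than $\eps$ from the position of some vertex, and
\begin{equation}\label{eq:model}
 d(\bar u,\bar v)<s-\eps\ \Longrightarrow\ u\sim v\ \Longrightarrow\
 d(\bar u,\bar v)\le s+\eps
\end{equation}
for all vertices $u,v$. Positions need not be distinct. The length of an edge is the distance
between the positions of its ends.
\end{definition}

\section{The Vietoris--Rips complexes of a rotationally invariant set}\label{sec:VR}

This section contains the proof of Theorem~\ref{thm:main}. The idea is to delete the vertices
of a model from the outside in. We use the following identity, which one checks by expanding
both sides. If $\norm{p}=b>0$ and $0\le a\le b$, then for all $q\in\bbR^n$,
\begin{equation}\label{eq:identity}
 \norm{\pr_a(p)-q}^2=\frac ab\,\norm{p-q}^2+\Bigl(1-\frac ab\Bigr)\bigl(\norm{q}^2-ab\bigr).
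\end{equation}
It shows that an outermost point $p$ is dominated by $\pr_a(p)$ when $b(b-a)<s^2$. To cross
a wider gap, we will first delete the long edges on its outer side.

For a graph $G$ with positions in $\bbR^n$, let $G_c$ be the subgraph induced on the vertices
with $\norm{\bar v}\le c$.

\begin{proposition}\label{prop:peel}
Let $A\subset\bbR^n$ be non-empty, compact and rotationally invariant, with inner radius $P$
and with all gaps shorter than $s$. For every $\delta>0$ there is $c\in(P,P+\delta)$ such
that, for all sufficiently small $\eps$ and all finite $\eps$-models $G$ of $(A,s)$, the
inclusion $\Cl(G_c)\into\Cl(G)$ is a homotopy equivalence. If $P<s/2$, then $\Cl(G)$ is
contractible for all sufficiently small $\eps$.

Both statements remain true if positions are also allowed in the ball $\{\norm{p}\le P\}$.
\end{proposition}

\begin{proof}
We allow the additional positions throughout. Call an interval $[c,c']$ \emph{removable} if
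$\Cl(G_c)\into\Cl(G_{c'})$ is a homotopy equivalence for all sufficiently small $\eps$ and
all $G$. Call $b$ \emph{wide} if there is a gap $(a,b)$ with $b(b-a)\ge s^2$. As $A$ is
bounded, there are finitely many wide radii. As $b-a<s$, each of them satisfies $b>s$.

\medskip\noindent
\emph{Step 1. If $b>P$ is not wide, then all intervals in some neighbourhood of $b$ are
removable.}
This is clear if $b\notin\rad(A)$. Otherwise $b$ is a limit of smaller elements of $\rad(A)$
or the right endpoint of a gap. In both cases there is $a\in\rad(A)$ with $a<b$ and
$b(b-a)<s^2$. So we can choose $\eta>0$ with $2\eta<\min(s,b-a)$ and
\[
 \frac ab(s+2\eta)^2+\Bigl(1-\frac ab\Bigr)\bigl((b+\eta)^2-ab\bigr)<(s-2\eta)^2 .
\]
Let $\eps\le\eta$, let $v$ be a vertex with $\norm{\bar v}\in[b-\eta,b+\eta]$, and put
$p=\pr_b(\bar v)$. Choose a vertex $w$ with $\norm{\bar w-\pr_a(p)}<\eps$; it belongs to
$G_{b-\eta}$. If $u\sim v$ in $G_{b+\eta}$, then $\norm{p-\bar u}\le s+2\eta$. By
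\eqref{eq:identity}, $\norm{\pr_a(p)-\bar u}<s-2\eta$, and so $u\sim w$. Thus every such $v$
is dominated in $G_{b+\eta}$ by a vertex of $G_{b-\eta}$. By Lemma~\ref{lem:moves}, all
subintervals of $[b-\eta,b+\eta]$ are removable.

\medskip\noindent
\emph{Step 2. If $b$ is wide, then $[b-\eta,b+\eta]$ is removable for all small $\eta>0$.}
Let $(a,b)$ be the gap, and define positive constants
\[
 \tau=\frac{s-(b-a)}2,\qquad \lambda_0=\Bigl(1-\frac{\tau^2}{4b^2}\Bigr)^{-1/2},\qquad
 \gamma=\frac{(\lambda_0-1)(b^2-s^2)}{4b}.
\]
Take $\eta$ so small that
\[
 8\eta<\min(b-a,\tau,\gamma),\qquad (s+3\eta)^2\le\tfrac12(b^2+s^2),\qquad
 \sqrt{a/b}\,(s+3\eta)<s-4\eta,
\]
and let $\eps\le\eta$. We work in $G_{b+\eta}$. Let $\Lambda$ be the set of its vertices with
$\norm{\bar v}\ge b$. The other vertices are those of $G_{b-\eta}$, and they have
$\norm{\bar v}\le a$. Replace the position of each vertex in $\Lambda$ by its projection to
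$S_b$. Then \eqref{eq:model} holds with $3\eta$ in place of $\eps$. Every point of $S_b$ is
within $2\eta$ of a vertex in $\Lambda$, and every point of $S_a$ is within $\eta$ of a
vertex outside $\Lambda$.

We first delete the edges that have both ends in $\Lambda$ and length at least $\tau$,
longest first. Let $xy$ be the next edge, and $t$ its length, so $\tau\le t<b$. The midpoint
of the shorter arc from $\bar x$ to $\bar y$ in $S_b$ is $m=\frac\lambda2(\bar x+\bar y)$
with $\lambda\ge\lambda_0$. Choose $w\in\Lambda$ within $2\eta$ of $m$. Suppose $u\sim x$ and
$u\sim y$ in the current graph, and put
$D=\max(\norm{\bar u-\bar x},\norm{\bar u-\bar y})\le s+3\eta<b$. Then
\[
 \langle\bar u,\bar x+\bar y\rangle\ge\norm{\bar u}^2+b^2-D^2\ge\tfrac12(b^2-s^2),
\]
and therefore
\[
 \norm{m-\bar u}^2=\norm{\bar u}^2+b^2-\lambda\langle\bar u,\bar x+\bar y\rangle
 \le D^2-(\lambda-1)\langle\bar u,\bar x+\bar y\rangle\le D^2-2b\gamma .
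\]
Hence $\norm{m-\bar u}\le D-\gamma$, and $\norm{\bar w-\bar u}<D-6\eta\le s-3\eta$. So
$w\sim u$ in the original graph. This is still true in the current graph: if $u\in\Lambda$
then $D\le t$, so $\norm{\bar w-\bar u}<t$, and no edge this short has been deleted. Taking
$u=x$ and $u=y$ in the last inequality shows that $w\ne x,y$. So the link of $xy$ is a cone
with apex $w$, and Lemma~\ref{lem:moves} applies.

Now let $v\in\Lambda$, and choose $w\notin\Lambda$ within $\eta$ of $\pr_a(\bar v)$. Suppose
$u\sim v$ in the remaining graph. If $u\in\Lambda$, then
$\norm{\pr_a(\bar v)-\bar u}<b-a+\tau=s-\tau$. If $u\notin\Lambda$, then
$\norm{\bar u}^2\le ab$, so \eqref{eq:identity} gives
$\norm{\pr_a(\bar v)-\bar u}\le\sqrt{a/b}\,(s+3\eta)$. In both cases
$\norm{\bar w-\bar u}<s-3\eta$. No edge at $w$ was deleted, so $w$ dominates $v$. Deleting
the vertices of $\Lambda$ one at a time leaves $G_{b-\eta}$.

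\medskip\noindent
\emph{Step 3.} Choose $c\in(P,P+\delta)$ below all wide radii, and $c'>c$ above $\rad(A)$.
By Step 2, the wide radii have disjoint removable neighbourhoods in $[c,c']$. By Step 1 and
compactness, the rest of $[c,c']$ can be subdivided into finitely many removable intervals.
So $[c,c']$ is removable, and $G_{c'}=G$. If $P<s/2$, we may take $c<s/2$. For
$\eps<\min(c-P,s-2c)$ the graph $G_c$ is then non-empty and complete.
\end{proof}

\begin{corollary}\label{cor:band}
Let $A\subseteq\bbR^n$ be non-empty and rotationally invariant, with inner radius $P$ and
with all gaps shorter than $s$. Then $\pr_P$ induces a homotopy equivalence
$\VR(A)(s)\to\VR(S_P)(s)$.
\end{corollary}

\begin{proof}
Say first that $A$ is closed. As $\pr_P$ is a retraction, it suffices to show that
$\VR(S_P)(s)\into\VR(A)(s)$ is a homotopy equivalence. By the finiteness principle, we may
intersect $A$ with a large closed ball and assume it is compact. Apply
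Proposition~\ref{prop:peel} with $(P+\delta)\delta<s^2$, obtaining $c$ and $\eps$. Every
finite subset of $A$ lies in a finite $F\subseteq A$ such that $\pr_P(F)\subseteq F$ and the
$1$-skeleton of $\VR(F)(s)$ is an $\eps$-model. The proposition lets us delete the points of
$F$ of norm greater than $c$. Delete the remaining points outside $S_P$ in order of
decreasing norm. If $p$ is the next one and $b=\norm{p}$, then $b(b-P)<s^2$, so $\pr_P(p)$
dominates $p$ by \eqref{eq:identity}. Hence $\VR(F\cap S_P)(s)\into\VR(F)(s)$ is a homotopy
equivalence, and the finiteness principle applies.

For general $A$, it remains to see that $\VR(A)(s)\into\VR(\cl A)(s)$ is a homotopy
equivalence. Given a finite $F\subseteq\cl A$, choose $g\colon F\to A$ that fixes $F\cap A$
and moves points so little that $\sigma\cup g(\sigma)$ has diameter less than $s$ for every
simplex $\sigma$ of $\VR(F)(s)$. The straight-line homotopy moves $\VR(F)(s)$ into
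$\VR(A)(s)$ and fixes $\VR(F\cap A)(s)$. So the inclusion is a weak equivalence, and hence a
homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Points in different $s$-bands are at distance at least $s$. So $\DR(\mu)(s,k)$ is the disjoint
union of the Vietoris--Rips complexes of the bands, and Corollary~\ref{cor:band} gives the
decomposition. Each term is connected. For $i\ge1$ we have $P_i\ge s$, and \eqref{eq:LMO}
applies. If $P_0\le s/2$, then any finite subset of $S_{P_0}$ is at distance less than $s$
from a common point of $S_{P_0}$, so $\VR(S_{P_0})(s)$ is contractible. For $n=2$ the other
cases are \eqref{eq:AA}.

Let a band of $X_{(s,k)}$ with inner radius $P$ lie in a band of $X_{(s',k')}$ with inner
radius $P'\le P$. Since $\pr_{P'}=\pr_{P'}\circ\pr_P$ on the first band,
Corollary~\ref{cor:band} identifies the inclusion with the map
$\VR(S_P)(s)\to\VR(S_{P'})(s')$ given by rescaling. If $P'\le s'/2$, the target is
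contractible and the claim is clear. Otherwise, for $n=2$, this map is an inclusion
$\VR(\bbT)(r)\into\VR(\bbT)(r')$ with $r\le r'<\frac12$. If the two spheres in \eqref{eq:AA}
have the same dimension, it is a homotopy equivalence. If not, the target has the larger
dimension, and the map is null-homotopic.
\end{proof}

\section{Boundary curves for monotone densities}\label{sec:monotone}

Here we prove Theorem~\ref{thm:monotone}. Fix $s>0$, and let $\alpha_R(c)$ be the area of
$B(0,R)\cap B((c,0),s)$. For $c>0$, the derivative of $\alpha_R$ is minus the length of the
common chord of the two boundary circles, and is zero if they do not meet
\cite[Section 4]{rolle}. Explicitly,
\[
 \alpha_R'=-2y_R,\qquad y_R(c)=\frac{\sqrt{\max(0,H_R(c))}}{2c},
\]
where
\begin{equation}\label{eq:heron}
 H_R(c)=4c^2s^2-(c^2+s^2-R^2)^2=\bigl(c^2-(R-s)^2\bigr)\bigl((R+s)^2-c^2\bigr).
\end{equation}

\begin{lemma}\label{lem:shape}
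Let $\mu$ have density $f(\norm{p})$ on the disc of radius $Q$, and consider $\nu_s$ on
$[0,Q]$. If $f$ is non-increasing, so is $\nu_s$. If $f$ is non-decreasing, then:
\begin{enumerate}
\item[(a)] $\nu_s$ is non-decreasing on $\{c\le Q-s\}$ and non-increasing on
$\{c^2+s^2\ge Q^2\}$;
\item[(b)] if $s\le Q/2$, then every set $\{\nu_s\ge k\}$ is an interval or empty.
\end{enumerate}
\end{lemma}

\begin{proof}
The conclusion of (b) says that $\nu_s(c')\ge\min(\nu_s(c),\nu_s(c''))$ for $c<c'<c''$. So
all the assertions are preserved by pointwise limits, and by truncating $f$ we may assume it
is bounded. If $f$ is non-increasing, the density is a mixture of indicator functions of
discs about the origin, and each $\alpha_R$ is non-increasing.

If $f$ is non-decreasing, there is a finite measure $m$ on $[0,Q)$ with $f(r)=m([0,r])$ for
almost all $r$. Then
\[
 \nu_s=\int(\alpha_Q-\alpha_R)\,dm(R),\qquad \nu_s'=2\int(y_R-y_Q)\,dm(R).
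\]
If $c\le Q-s$ then $y_Q(c)=0$. If $c^2+s^2\ge Q^2$ then $y_R(c)\le y_Q(c)$ for all $R\le Q$,
by the first expression in \eqref{eq:heron}. This proves (a).

Now let $s\le Q/2$, so that $|R-s|\le Q-s$ for all $R\in[0,Q]$. On $(Q-s,Q]$ we have $y_Q>0$
and
\[
 \frac{y_R(c)^2}{y_Q(c)^2}=\frac{c^2-(R-s)^2}{c^2-(Q-s)^2}\cdot
 \frac{\max\bigl(0,(R+s)^2-c^2\bigr)}{(Q+s)^2-c^2}.
\]
Both factors are non-negative and non-increasing in $c$. So $\nu_s'/y_Q$ is non-increasing on
this interval. Together with (a), this shows that $\nu_s$ is first non-decreasing and then
non-increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
The support $X$ is an annulus and $\nu_s$ is continuous, so the first part follows from
Lemma~\ref{lem:shape}.

For the second part, choose $c_0$ with $Q-s<c_0<\min(s,\sqrt{Q^2-s^2})$, which is possible
since $Q/2<s<Q$. Put $R_1=s-c_0$ and $R_2=\sqrt{c_0^2+s^2}$, so that $0<R_1<R_2<Q$. By
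\eqref{eq:heron}, $y_{R_1}(c_0)=0$, $y_{R_2}(c_0)=s$ and $y_Q(c_0)=\theta_0s$ for some
$\theta_0\in(0,1)$. Let $\kappa=(1-\theta_0)/2$, and
\[
 F_\theta=\kappa\,y_{R_1}+\theta\,y_{R_2}-y_Q .
\]
The function $\theta_0y_{R_2}-y_Q$ is smooth near $c_0$ and vanishes there. Just to the
right of $c_0$, the function $y_{R_1}$ is at least a positive multiple of $\sqrt{c-c_0}$. So
$F_{\theta_0}(c_1)>0$ for some $c_1\in(c_0,Q)$, and for $\theta$ slightly less than
$\theta_0$ we have $F_\theta(c_0)<0<F_\theta(c_1)$. Let $f$ be proportional to the function
with values $1-\theta-\kappa$, $1-\theta$ and $1$ on $[0,R_1)$, $[R_1,R_2)$ and $[R_2,Q]$.
Then $\nu_s'$ is a positive multiple of $F_\theta$. So the minimum of $\nu_s$ on $[c_0,c_1]$
is strictly less than $k=\min(\nu_s(c_0),\nu_s(c_1))$, and $X_{(s,k)}$ is disconnected.

For the third part, suppose $(a,b)$ is a gap of $X_{(s,k)}$. Then $\nu_s(a),\nu_s(b)\ge k$,
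and $\nu_s<k$ on $(a,b)$. By Lemma~\ref{lem:shape}, $f$ is non-decreasing, $s<Q$, and
$Q-s\le a<b\le\sqrt{Q^2-s^2}<Q$. Hence $b-a<s$, and $X_{(s,k)}$ has at most one $s$-band. It
is empty if $k>\varphi_0(s)$. If $k<\varphi_\ell(s)$, it is non-empty with inner radius
$P_0<\rho_\ell(s)$, and if also $k>\varphi_{\ell+1}(s)$, then $P_0\ge\rho_{\ell+1}(s)$. Now
apply Theorem~\ref{thm:main}.
\end{proof}

\section{Metric spaces near a rotationally invariant set}\label{sec:rigid}

We prove Theorem~\ref{thm:latschev} in a stronger form, which also controls inclusion maps.

\begin{definition}
Let $A$ be a non-empty compact metric space. The pair $(A,s)$ is \define{rigid} if there is
$\eps>0$ with the following property: whenever $G$ is an $\eps$-model of $(A,s)$, and $G'$ is
an induced subgraph that is an $\eps$-model with the same positions, the inclusion
$\Cl(G')\into\Cl(G)$ is a homotopy equivalence.
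\end{definition}

By compactness of $A$, every $\eps$-model contains a finite one as an induced subgraph. So,
by the finiteness principle, it suffices to check the condition for finite $G$.

Proposition~\ref{prop:peel} will reduce the problem to spheres, and the main case is the
circle. There we show that every edge whose presence is left open by \eqref{eq:model} can be
deleted.

\begin{lemma}\label{lem:link}
Let $\frac{\ell}{2\ell+1}+10\eps<r<\frac{\ell+1}{2\ell+3}-10\eps$. Let $G$ be a finite
$\eps$-model of $(\bbT,r)$, and let $xy$ be an edge of length at least $r-\eps$. Then the
link of $xy$ has contractible clique complex.
\end{lemma}

\begin{proof}
Put $\beta=\frac12-r$. The hypothesis says that
\begin{equation}\label{eq:margin}
 r-2\ell\beta>(20\ell+10)\eps,\qquad (2\ell+2)\beta-r>(20\ell+30)\eps .
\end{equation}
In particular $r>10\eps$ and $\beta>20\eps$. After an isometry, $\bar x=0$ and
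$\bar y\in[r-\eps,r+\eps]$. The position of a vertex in the link is within $r+\eps$ of both,
so it lies in one of the disjoint arcs
\[
 [-2\eps,\,r+\eps]\qquad\text{and}\qquad\tfrac12+[\beta-\eps,\,r-\beta+2\eps],
\]
the second of which is empty if $\ell=0$. This divides the vertices of the link into classes
$W_0$ and $W_1$; we read the index of $W_j$ modulo $2$. Define a real coordinate $z$ by
$z(v)=\bar v$ on $W_0$ and $z(v)=\bar v-\frac12$ on $W_1$. Two facts follow from the
definition of a model.
\begin{enumerate}
\item[(a)] Every interval of length $2\eps$ in $[4\eps,r-4\eps]$ contains $z(w)$ for some
$w\in W_0$. Every interval of length $2\eps$ in $[\beta+4\eps,r-\beta-4\eps]$ contains $z(w)$
for some $w\in W_1$. In both cases $w\sim u$ for all $u$ in the class of $w$. Indeed, such
positions differ from $\bar x$ and $\bar y$, and are within $r-2\eps$ of $\bar x$, of
$\bar y$, and of every point of their own arc.
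\item[(b)] Vertices $u,v$ in different classes are at distance $\frac12-|z(u)-z(v)|$. So they
are adjacent if $|z(u)-z(v)|>\beta+\eps$, and non-adjacent if $|z(u)-z(v)|<\beta-\eps$.
\end{enumerate}
For $j\ge-1$ put
\[
 e_j=(7j+9)\eps,\qquad I_j=\bigl(j\beta+e_j,\ (j+2)\beta-e_j\bigr).
\]
By (a) and the first inequality in \eqref{eq:margin}, for $0\le j\le2\ell$ we can choose
$w_j\in W_j$ with
\[
 j\beta+e_j-5\eps\le z(w_j)\le j\beta+e_j-3\eps .
\]
For $j=0,\dots,2\ell-1$ in turn, we delete from the link all $u\in W_j$ with $z(u)\in I_j$.
The vertex $w_j$ is not deleted at step $j$ or earlier, since $z(w_j)$ lies below $I_j$ and
above $I_{j-2},I_{j-4},\dots$.

Let $0\le j\le2\ell$, and suppose the steps before step $j$ have been done. Then no remaining
vertex of $W_{j-1}$ has its coordinate in $I_{j-1}$. For $j=0$ this holds because
$z\ge\beta-\eps$ on $W_1$. Let $v$ be a remaining vertex with $v\not\sim w_j$. By (a) and
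(b), $v\in W_{j-1}$ and $|z(v)-z(w_j)|\le\beta+\eps$. So
$z(v)\ge(j-1)\beta+e_j-6\eps$, which exceeds the left endpoint of $I_{j-1}$. It follows that
\begin{equation}\label{eq:far}
 (j+1)\beta-e_{j-1}\le z(v)\le(j+1)\beta+e_j-2\eps .
\end{equation}

Say $j<2\ell$, and let $u\in W_j$ have $z(u)\in I_j$. Then \eqref{eq:far} gives
$|z(u)-z(v)|<\beta-2\eps$, so $u\not\sim v$. Thus $w_j$ dominates $u$, and step $j$ preserves
the homotopy type.

For $j=2\ell$, the second inequality in \eqref{eq:margin} shows that the lower bound in
\eqref{eq:far} exceeds $r-\beta+2\eps$. So there is no such $v$, and what remains of the link
is a cone with apex $w_{2\ell}$.
\end{proof}

\begin{corollary}\label{cor:circle}
Let $n=2$ and $P>s/2$, with $P\ne\rho_\ell(s)$ for all $\ell$. Then $(S_P,s)$ is rigid.
\end{corollary}

\begin{proof}
Arc length is a continuous, strictly increasing function of chord length. So it suffices to
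show that $(\bbT,r)$ is rigid, where $r=\frac1\pi\arcsin\frac{s}{2P}$. Choose $\ell$ and
$\eps$ as in Lemma~\ref{lem:link}. Let $G$ be a finite $\eps$-model with vertex set $V$, and
let $V(t)$ be the clique complex of the graph on $V$ with all edges of length less than $t$.
Deleting an edge of length at least $r-\eps$ from an $\eps$-model leaves an $\eps$-model. So
$V(r-\eps)\into\Cl(G)$ is a homotopy equivalence, by Lemmas~\ref{lem:moves}
and~\ref{lem:link}. As a special case, so is $V(r-\eps)\into V(r)$.

Now let $G'\subseteq G$ be finite $\frac\eps2$-models, with vertex sets $V'\subseteq V$.
Choose $g\colon V\to V'$ that fixes $V'$ and changes positions by less than $\eps/2$.
Consider
\[
 V'(r-\eps)\into V(r-\eps)\xrightarrow{\ g\ }V'(r)\into V(r).
\]
The composite of the first two maps is the inclusion, and the composite of the last two is
contiguous to the inclusion. Both composites are therefore homotopy equivalences. Hence so is
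$g$, and so is the first map. It follows that $\Cl(G')\into\Cl(G)$ is a homotopy equivalence.
\end{proof}

The next lemma is needed only for $n\ge3$.

\begin{lemma}\label{lem:sphere}
If $P>s\sqrt{n/(2n+2)}$, then $(S_P,s)$ is rigid.
\end{lemma}

\begin{proof}
Rescale so that $P=1$. Choose $\eps<s/3$ so small that $D=(s+\eps)\sqrt{n/(n+1)}$ is less
than both $\sqrt2$ and $s-2\eps$. Let $G$ be a finite $\eps$-model. For a point
$\xi=\sum t_vv$ of $\Cl(G)$, put $m=\sum t_v\bar v$. By Carath\'eodory's theorem, $m$ is a
convex combination $\sum_{i=0}^n\lambda_ix_i$ of positions of vertices with $t_v>0$. Then
\[
 2-2\norm{m}^2=\sum_{i,j}\lambda_i\lambda_j\norm{x_i-x_j}^2
 \le\Bigl(1-\sum_i\lambda_i^2\Bigr)(s+\eps)^2\le D^2<2 .
\]
So $h(\xi)=m/\norm{m}$ defines a continuous map $h\colon\Cl(G)\to S_1$. Also
$\sum\lambda_i\norm{x_i-h(\xi)}^2=2-2\norm{m}\le D^2$, so some $v$ with $t_v>0$ satisfies
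$\norm{\bar v-h(\xi)}<s-2\eps$.

Define $g\colon S_1\to\Cl(G)$ by letting the barycentric coordinates of $g(p)$ be
proportional to $\max(0,\eps-\norm{\bar v-p})$. Then $\langle h(g(p)),p\rangle>0$, so $hg$
is homotopic to the identity. For $\xi$ as above, let $\xi'$ have coordinates proportional to
$t_v\max(0,s-2\eps-\norm{\bar v-h(\xi)})$; we have just seen that these are not all zero. The
points $\xi,\xi'$ lie in a common simplex, and by \eqref{eq:model} so do $\xi',g(h(\xi))$.
Two straight-line homotopies show that $gh$ is homotopic to the identity. So $h$ is a homotopy
equivalence. It commutes with inclusions of models, and the lemma follows.
\end{proof}

Let $A\subset\bbR^n$ be non-empty, bounded and rotationally invariant, with inner radius $P$.
We call $s$ \define{admissible} for $A$ if no gap of $A$ has length $s$, and
\[
 P\notin\{\rho_1(s),\rho_2(s),\dots,\rho_\infty(s)\}\ \text{ if } n=2,\qquad
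 P\notin\bigl[s/2,\ s\sqrt{n/(2n+2)}\bigr]\ \text{ if } n\ge3 .
\]

\begin{proposition}\label{prop:rigid}
If $A$ is compact and $s$ is admissible for $A$, then $(A,s)$ is rigid.
\end{proposition}

\begin{proof}
There are finitely many $s$-bands, and the distances between them exceed $s$. So for small
$\eps$, every $\eps$-model is a disjoint union of $\eps$-models of the bands. Every band but
the first has inner radius greater than $s$, so $s$ is admissible for each band. We may
therefore assume there is only one.

If $P<s/2$, then all finite models are contractible for small $\eps$, by
Proposition~\ref{prop:peel}. Otherwise $(S_P,s)$ is rigid, by Corollary~\ref{cor:circle} or
Lemma~\ref{lem:sphere}, with some constant $\eps_0$. Apply Proposition~\ref{prop:peel} with
$\delta=\eps_0/3$, and take $\eps<c-P$ small enough. Let $G'\subseteq G$ be finite
$\eps$-models as in the definition of rigidity. After projecting positions to $S_P$, the
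graphs $G'_c\subseteq G_c$ are $\eps_0$-models of $(S_P,s)$. So $\Cl(G'_c)\into\Cl(G_c)$ is a
homotopy equivalence, and hence so is $\Cl(G')\into\Cl(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:latschev}]
Assume the second condition. Then $(A,s)$ is rigid, with some constant $\eps$. Suppose $A$
and $Y$ lie in a common metric space at Hausdorff distance less than $\eps/2$. Give each
point of $A\cup Y$ a position in $A$ at distance less than $\eps/2$ from it. The
$1$-skeleta of $\VR(Y)(s)$, $\VR(A\cup Y)(s)$ and $\VR(A)(s)$ are then $\eps$-models, so
these complexes are homotopy equivalent.

Conversely, apply the first condition to rescaled copies of $A$. It follows that the homotopy
type of $\VR(A)(t)$ is constant for $t$ near $s$. By Corollary~\ref{cor:band}, the number of
components drops when $t$ passes the length of a gap, so no gap has length $s$. All
components but the innermost are homotopy circles. If $P=\rho_\ell(s)$ with $1\le\ell<\infty$,
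the innermost changes from $S^{2\ell-1}$ to $S^{2\ell+1}$ as $t$ passes $s$. If $P=s/2$, it
is contractible for $t=s$ and a sphere for $t<s$. So neither case occurs.
\end{proof}

\section{Finite samples}\label{sec:samples}

It remains to prove Theorem~\ref{thm:samples}. Let $\mu$ be rotationally invariant on
$\bbR^n$, with support $X$, and write $\Pi=(0,\infty)\times(0,1)$. For $(s,k)\in\Pi$ the set
$X_{(s,k)}$ is bounded, since $k>0$. For small $\delta>0$, put
\[
 X^-_\delta=X_{(s-2\delta,\,k+2\delta)}\ \subseteq\ X_{(s,k)}\ \subseteq\
 X^+_\delta=X_{(s+2\delta,\,k-2\delta)}.
\]

\begin{lemma}\label{lem:sandwich}
Fix $(s,k)\in\Pi$ and $0<2\delta<\min(s,k,1-k)$. There is $C>0$ such that the following holds
with probability at least $1-Ce^{-N/C}$. Whenever $|s'-s|,|k'-k|\le\delta$, and $Z$ is
$X_{(s',k')}$, $Y_{(s',k')}$ or their union, we have $Z\subseteq X^+_\delta$, and every point
of $X^-_\delta$ is within $\delta$ of $Z$.
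\end{lemma}

\begin{proof}
Almost surely $Y\subseteq X$. Euclidean balls have finite VC dimension. So, by the
Vapnik--Chervonenkis inequality \cite{vc}, $|\mu_N(B)-\mu(B)|\le\delta$ for all balls $B$,
except with exponentially small probability. Cover $X^-_\delta$ by finitely many open balls
of radius $\delta/2$ centred in $X$. They have positive measure, so each contains a point of
$Y$, again except with exponentially small probability.

On these events, a point $y\in Y_{(s',k')}$ has $\mu(B(y,s'))\ge k'-\delta$, so
$y\in X^+_\delta$. For $x\in X^-_\delta$ there is $y\in Y$ with $\norm{x-y}<\delta$. Then
$B(y,s')\supseteq B(x,s-2\delta)$, so $\mu_N(B(y,s'))\ge k+\delta\ge k'$. This proves the
claim for $Y_{(s',k')}$, and for the other two sets it follows from
$X^-_\delta\subseteq X_{(s',k')}\subseteq X^+_\delta$.
\end{proof}

Call $(s,k)\in\Pi$ \define{regular} if $X^+_\delta$ is empty for small $\delta$, or if
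$X^-_\delta$ is non-empty for small $\delta$, the Hausdorff distance between $X^-_\delta$ and
$X^+_\delta$ tends to $0$ with $\delta$, and $s$ is admissible for $X_{(s,k)}$.

\begin{lemma}\label{lem:null}
If $n=2$, then almost every point of $\Pi$ is regular.
\end{lemma}

\begin{proof}
Let $U\subseteq\Pi$ be closed under increasing $s$ and decreasing $k$. If $(s,k)$ is in the
closure of $U$, then every point $(s+t,k-t)\in\Pi$ with $t>0$ is in the interior of $U$. So
the boundary of $U$ in $\Pi$ meets each line of slope $-1$ at most once, and has measure zero
by Fubini's theorem. Write $T=\rad(X_{(s,k)})$. We apply this to the countably many sets
defined by the following conditions on $(s,k)$:
\begin{enumerate}
\item[(i)] $T$ meets $J$, for a fixed open interval $J$ with rational endpoints;
\item[(ii)] there are $a,b\in T$ with $a\le q\le b$ and $b-a<s$, for a fixed rational $q$;
\item[(iii)] $T$ meets $[0,\rho_\ell(s))$, for a fixed $\ell\in\{1,2,\dots,\infty\}$.
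\end{enumerate}
Suppose $(s,k)$ is on none of their boundaries. Given $\eta>0$, fix a small $\delta_0$ and
cover $\rad(X^+_{\delta_0})$ by finitely many intervals $J$ as in (i), of length less than
$\eta$. For small $\delta$, each of them that meets $\rad(X^+_\delta)$ also meets
$\rad(X^-_\delta)$. So $X^-_\delta$ and $X^+_\delta$ are both empty, or are at Hausdorff
distance at most $\eta$.

If a gap of $X_{(s,k)}$ had length $s$, then (ii), with $q$ in this gap, would fail at
$(s,k)$ and hold at $(s+t,k)$ for all $t>0$. The same would be true of (iii) if the inner
radius were $\rho_\ell(s)$. So $(s,k)$ is regular.
\end{proof}

For the weighted annulus we also need to know where $\nu_s$ is constant.

\begin{lemma}\label{lem:plateau}
Let $\mu$ be a weighted annulus with $f_0>0$. If $\nu_s$ is constant on $(c,c')$, where
$0\le c<c'\le Q$, then it is constant on $[0,c']$ or its value on $(c,c')$ is its maximum.
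\end{lemma}

\begin{proof}
We have $\nu_s'=2(f_1-f_0)y_R-2f_1y_Q$. If $y_Q$ were positive somewhere on $(c,c')$, the
polynomials $(f_1-f_0)^2H_R$ and $f_1^2H_Q$ would agree on an interval. But their leading
coefficients differ. So $y_Q=y_R=0$ on $(c,c')$. By \eqref{eq:heron}, $c'\le|Q-s|$, and
either $c'\le|R-s|$ or $c\ge R+s$. In the first case $\nu_s'=0$ on $(0,c')$. In the second,
$R+s\le c<c'\le Q-s$, so the balls in question lie in the annulus and have the largest
possible measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:samples}]
Let $\Omega$ be the set of points of $\Pi$ that have a neighbourhood on which, for some $C$
and with probability at least $1-Ce^{-N/C}$, all the maps \eqref{eq:zigzag} are homotopy
equivalences. This set is open, and the statement about compact sets $K$ follows by taking a
finite cover.

We show that $\Omega$ contains every regular point $(s,k)$, so that it has full measure by
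Lemma~\ref{lem:null}. If $X^+_\delta$ is empty, then so is every set $Z$ in
Lemma~\ref{lem:sandwich}. Otherwise let $A=\cl X_{(s,k)}$. By Proposition~\ref{prop:rigid},
$(A,s)$ is rigid, with some constant $\eps$. For small $\delta<\eps/4$, regularity implies
that on the event of Lemma~\ref{lem:sandwich} every $Z$ is at Hausdorff distance less than
$\eps/4$ from $A$. Let the position of a point of $X^+_\delta$ be a nearest point of $A$.
Then the $1$-skeleton of each $\VR(Z)(s')$ is an $\eps$-model of $(A,s)$. So the maps
\eqref{eq:zigzag} at $(s',k')$ are homotopy equivalences.

Now let $\mu$ be a weighted annulus with $f_0>0$. Then $\nu_s(c)$ is continuous in $(s,c)$,
so $(s,k)$ is regular if $k>\varphi_0(s)$. Say $k<\varphi_0(s)$. Rolle
\cite[Section 4]{rolle} proves that on $[0,Q]$ the function $\nu_s$ is first non-decreasing
and then non-increasing. So $\{\nu_s\ge k\}$ is an interval $[P,P']$, and the closure of
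$\{\nu_s>k\}$ is a non-empty subinterval. By Lemma~\ref{lem:plateau}, this subinterval has
the form $[\tilde P,P']$, where $\tilde P=P$ unless $\nu_s(0)=k$. Let $A$ be the annulus with
radii $\tilde P$ and $P'$. As $\delta\to0$, the compact sets $X^+_\delta$ decrease to
$X_{(s,k)}$, and the sets $X^-_\delta$ increase to a set whose closure contains $A$.

If $\varphi_\ell(s)>k>\varphi_{\ell+1}(s)$, then $\nu_s(c)<k$ for all $c\in[0,Q]$ with
$c\le\rho_{\ell+1}(s)$, by continuity. So $\tilde P=P$ and $\rho_{\ell+1}(s)<P<\rho_\ell(s)$,
and $(s,k)$ is regular.

If $\varphi_\infty(s)>k$, then $\tilde P<s/2$. Given $\eps>0$, take $\delta<\eps/4$ small.
On the event of Lemma~\ref{lem:sandwich}, every $Z$ lies within $\eps/4$ of the disc of
radius $P'$, and every point of $A$ is within $\eps/4$ of $Z$. Take nearest points in this
disc as positions. Then the $1$-skeleton of $\VR(Z)(s')$ is an $\eps$-model of $(A,s)$, in the
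wider sense allowed by Proposition~\ref{prop:peel}. For small $\eps$, that proposition shows
that every finite subcomplex of $\VR(Z)(s')$ lies in a contractible one. So all three
complexes in \eqref{eq:zigzag} are contractible, and $(s,k)\in\Omega$.
\end{proof}

\begin{remark}
In general some parameters must be excluded. Let $\mu$ have mass $\frac12$ at the origin and
mass $\frac12$ spread uniformly on the circle of radius $2$. Then $\DR(\mu)(1,\frac12)$ is a
point, while $\DR(\mu_N)(1,\frac12)$ is empty with probability tending to $\frac12$.
\end{remark}

\begin{remark}\label{rem:higher}
The proof that regular points lie in $\Omega$ works in every dimension, and so do the
arguments for (i) and (ii) in Lemma~\ref{lem:null}. So for $n\ge3$, the conclusion of
Theorem~\ref{thm:samples} holds on an open set that contains almost every $(s,k)$ for which
$X_{(s,k)}$ is empty or has inner radius outside $[s/2,\,s\sqrt{n/(2n+2)}]$.
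\end{remark}

\section{Conclusions}

For a rotationally invariant measure on the plane, the homotopy type of degree-Rips depends
on two numbers: the inner radius of the vertex set relative to $s$, and the number of its gaps
of length at least $s$. A large sample has the same homotopy type at almost every parameter.
In the setting of the Blumberg--Lesnick experiment, this says that on any compact part of
$\Pi$ the disagreement between the sample and the limit object is eventually confined to an
arbitrarily small neighbourhood of the curves $\varphi_\ell$.

Two questions are left open. We have not estimated how quickly this neighbourhood shrinks.
The constant in Lemma~\ref{lem:link} is explicit, but Proposition~\ref{prop:peel} and
Section~\ref{sec:samples} use compactness. Also, for $n\ge3$ we do not know at which scales a
round sphere is rigid beyond the range of Lemma~\ref{lem:sphere}. By the proof of
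Proposition~\ref{prop:rigid}, this is the only obstacle to inference at the remaining inner
radii.

\end{document}
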